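\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newenvironment{proof}[1][Proof]{\noindent{\it #1.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf A direct construction of moving gap solitons\\ in periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Pelinovsky and Schneider concerns traveling solutions of the Gross--Pitaevskii equation with a periodic potential of size $\epsilon$, which follow a soliton of the coupled-mode system on intervals of length ${\rm O}(\epsilon^{-N-1})$. We construct such solutions without Hamiltonian structure, nonlinear normal forms or invariant manifolds. The soliton is corrected until its residual is exponentially small, and a contraction then removes the residual. For $N=1$, this proves the theorem for all admissible parameters. For $N\geq 2$, we show that the printed error bound is false and prove a corrected bound with an exponentially small error. The corrected result holds at the prescribed speed if that speed is Diophantine, and after an ${\rm O}(\epsilon)$ change of the speed otherwise. We also exhibit a rational speed at which a linear estimate of the original proof fails.
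\end{abstract}

\section{Introduction}

A moving gap soliton is a pulse which travels through a periodic medium with its frequency in a spectral gap. We consider such pulses for the Gross--Pitaevskii equation
\begin{equation}
\label{GP}
iE_t=-E_{xx}+\epsilon W(x)E+\sigma|E|^2E,
\end{equation}
where $E(x,t)\in\mathbb{C}$, $\sigma=\pm1$, and $\epsilon>0$ is small.

\begin{assumption}
\label{assumption-W}
The potential $W(x)=\sum_{j\in\mathbb{Z}}w_{2j}e^{ijx}$ is smooth, real and even, and its mean vanishes. Thus $w_0=0$, $w_{2j}=w_{-2j}\in\mathbb{R}$, and $w_{2j}$ decays faster than any power of $|j|$.
\end{assumption}

Fix $n\in\mathbb{N}$ and put $\mathbb{Z}'=n+2\mathbb{Z}$. Traveling solutions near the $n$-th gap have the form
\begin{equation}
\label{ansatz}
E=e^{-i\omega t}\psi(x,y),\quad y=x-ct,\quad \omega=\frac{n^2}{4}+\epsilon\Omega,\quad \psi(x+2\pi,y)=(-1)^n\psi(x,y).
\end{equation}
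Formally, $\psi\approx\epsilon^{1/2}U_0(x,\epsilon y)$, where
$$
U_0(x,Y)=a(Y)e^{inx/2}+b(Y)e^{-inx/2}
$$
and $(a,b)$ is the soliton of the coupled-mode system \cite{SS}
\begin{equation}
\label{cme}
\left\{
\begin{array}{rcl}
i(n-c)a'+\Omega a&=&w_{2n}b+\sigma(|a|^2+2|b|^2)a,\\
-i(n+c)b'+\Omega b&=&w_{2n}a+\sigma(2|a|^2+|b|^2)b.
\end{array}\right.
\end{equation}
This soliton is recalled in Lemma \ref{lemma-soliton}.

\begin{definition}
A function $\psi$ is {\em reversible} if $\psi(x,y)=\bar\psi(-x,-y)$. A number $c$ is {\em Diophantine} if there is $\Gamma\geq2$ such that $|c-p/q|\geq\Gamma^{-1}q^{-\Gamma}$ for all $p\in\mathbb{Z}$ and $q\in\mathbb{N}$.
\end{definition}

Only the rational and the Liouville numbers fail to be Diophantine, and they form a null set. We prove the following result under the hypotheses of the main theorem of Pelinovsky and Schneider \cite[Theorem 2]{PS}.

\begin{theorem}
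\label{theorem-main}
Let Assumption \ref{assumption-W} hold, let $n,N\in\mathbb{N}$, and suppose that
\begin{equation}
\label{hypotheses}
0<c<n,\qquad \frac{n^2+c^2}{2c}\notin\mathbb{Z}',\qquad |\Omega|<|w_{2n}|\frac{\sqrt{n^2-c^2}}{n}.
\end{equation}
There are constants $\epsilon_0,L,C,\gamma,\delta>0$ with the following property. For each $\epsilon\in(0,\epsilon_0)$, equation \eqref{GP} has an infinite-dimensional continuous family of reversible classical solutions \eqref{ansatz}, with a common speed $c_\epsilon$, such that
\begin{equation}
\label{bound-main}
\left|\psi(x,y)-\epsilon^{1/2}U_\epsilon(x,\epsilon y)\right|\leq Ce^{-\delta/\epsilon},\qquad x\in\mathbb{R},\quad |y|\leq L/\epsilon^{N+1}.
\end{equation}
The profile $U_\epsilon$ is the same for the whole family and satisfies
\begin{equation}
\label{bound-profile}
|U_\epsilon(x,Y)-U_0(x,Y)|\leq C\epsilon e^{-\gamma|Y|},\qquad x,Y\in\mathbb{R}.
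\end{equation}
If $N=1$ or if $c$ is Diophantine, then $c_\epsilon=c$. In all other cases, $|c_\epsilon-c|\leq C\epsilon$.
\end{theorem}

\begin{remark}
\label{remark-main}
{\rm The theorem in \cite{PS} is stated with $c_\epsilon=c$ and with the bound
\begin{equation}
\label{bound-printed}
\left|\psi(x,y)-\epsilon^{1/2}\left[a_\epsilon(\epsilon y)e^{inx/2}+b_\epsilon(\epsilon y)e^{-inx/2}\right]\right|\leq C\epsilon^{N+1/2},\quad |y|\leq L/\epsilon^{N+1},
\end{equation}
where $a_\epsilon=a+{\rm O}(\epsilon)$ and $b_\epsilon=b+{\rm O}(\epsilon)$ decay exponentially.

\smallskip\noindent (a) For $N=1$, that statement follows in full from Theorem \ref{theorem-main}, with $a_\epsilon$ and $b_\epsilon$ the coefficients of $e^{\pm inx/2}$ in $U_\epsilon$. The symmetry is misprinted there as $\psi(x,y)=\bar\psi(x,-y)$. The proof in \cite{PS} uses the same symmetry as ours.

\smallskip\noindent (b) For $N\geq2$, the bound \eqref{bound-printed} is false, because $\psi$ has further harmonics of size $\epsilon^{3/2}$ (Lemma \ref{lemma-false}). They must be kept in the localized profile, as in \eqref{bound-main}. The error is then smaller than any power of $\epsilon$.

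\smallskip\noindent (c) For $N\geq2$ and rational or Liouville $c$, we do not prove that one can always take $c_\epsilon=c$. In this respect Theorem \ref{theorem-main} falls short of what is claimed in \cite{PS}. The argument in \cite{PS} does not establish that claim either, since it rests on a bound for a linear group which can fail (Example \ref{example-resonance}). Whenever that bound is true, our proof gives $c_\epsilon=c$ (Remark \ref{remark-group}).}
\end{remark}

Three lines of earlier work are relevant. The first combines spatial dynamics with normal forms and center-stable manifolds. It was developed for modulating pulses by Groves and Schneider \cite{GS01}, who later obtained exponentially small remainders in homogeneous media \cite{GS08}. Periodic media are treated by this method in \cite{PS}, in \cite[Section 5.6]{Pel}, and, under spectral assumptions, in \cite{DPS,LPS}. We know of no proof of the theorem of \cite{PS} other than the original one. From that paper we keep the first-order formulation, the use of the symmetries of the soliton, and a Gronwall estimate with an integrable coefficient.

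The second line concerns slow--fast systems. Neishtadt \cite{Nei} observed that ${\rm O}(1/\epsilon)$ steps of an iteration which loses derivatives can leave an exponentially small error; see \cite{KBS} for slow manifolds. We apply his idea to one orbit and leave the vector field unchanged. The residual is then so small that an exponentially {\em large} bound for the linearized problem suffices. For $N=1$, such a bound follows at once from Bielecki's weighted norm \cite{Bie}.

The third line is needed only for $N\geq2$. It consists of two linear devices: the method of similar operators, which goes back to Friedrichs \cite{BKU}, and the substitution of Harris and Lutz \cite{HL}.

Section 2 sets up the spatial dynamical system, and Section 3 constructs an approximate homoclinic orbit. Section 4 solves the linearized system. The proof of Theorem \ref{theorem-main} is completed in Section 5. Section 6 justifies parts (b) and (c) of Remark \ref{remark-main}. Throughout, the hypotheses of Theorem \ref{theorem-main} are in force, $\epsilon$ is sufficiently small, and $C$ denotes constants independent of $\epsilon$.

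\section{Spatial dynamics in the slow variable}

Write $\psi=\epsilon^{1/2}u$ and $u=\sum_{m\in\mathbb{Z}'}u_me^{imx/2}$, and let a prime denote the derivative in $Y=\epsilon y$. Equation \eqref{GP} becomes
\begin{equation}
\label{second-order}
\epsilon^2u_m''+i\epsilon(m-c)u_m'+\frac{n^2-m^2}{4}u_m=\epsilon f_m(u),\qquad m\in\mathbb{Z}',
\end{equation}
where $f_m(u)$ is the coefficient of $e^{imx/2}$ in $(W-\Omega)u+\sigma|u|^2u$. The characteristic roots with respect to $y$ are
$$
\kappa_m^\pm=\frac{i(c-m)\pm d_m}{2},\qquad d_m=\sqrt{2cm-n^2-c^2}\in\mathbb{R}_+\cup i\mathbb{R}_+,
$$
and $\inf_m|d_m|>0$ by \eqref{hypotheses}. Set $u_m=z_m^++z_m^-$ and $\epsilon u_m'=\kappa_m^+z_m^++\kappa_m^-z_m^-$. Then \eqref{second-order} is equivalent to
\begin{equation}
\label{system}
z'=\epsilon^{-1}\Lambda z+F(z),\qquad (\Lambda z)_m^\pm=\kappa_m^\pm z_m^\pm,\qquad F_m^\pm(z)=\pm\frac{f_m(u)}{d_m}.
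\end{equation}

We label the components by $\mu=(m_\mu,\pm)$ and use the phase space $X$ with the norm
$$
|z|=\sum_\mu(1+|m_\mu|)^2|z_\mu|.
$$
Convolution is bounded in this norm. Hence $F$ is the sum of a bounded linear operator $B$ and a bounded cubic map, and its derivative $dF$ is a bounded real-linear operator. A solution is a continuous $X$-valued function which satisfies the equations componentwise. Since $|\kappa_\mu|\leq C(1+|m_\mu|)$, every solution of \eqref{system} gives a $C^2$ solution of \eqref{GP}, and $\sup_x|u|\leq|z|$.

Split $X=X_0\oplus X_c\oplus X_h$ according to whether $\kappa_\mu$ is zero, nonzero and imaginary, or off the imaginary axis. Let $P_0,P_c,P_h$ be the coordinate projections. The only zero roots are $\kappa_n^+$ and $\kappa_{-n}^-$. The equation $z'=P_0F(z)$ on $X_0=\mathbb{C}^2$ is exactly \eqref{cme}, with $(a,b)=(z_n^+,z_{-n}^-)$. The space $X_c$ contains all other modes with $2cm<n^2+c^2$ and has infinite dimension. Since $|\kappa_m^\pm|\to\infty$ as $|m|\to\infty$, there is $\beta>0$ such that
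\begin{equation}
\label{gap}
|\kappa_\mu|\geq\beta\ \mbox{ on } X_c,\qquad |{\rm Re}\,\kappa_\mu|\geq\beta\ \mbox{ on } X_h.
\end{equation}

Define $(Jz)_m^\pm=\bar z_m^\pm$ on $X_0\oplus X_c$ and $(Jz)_m^\pm=\bar z_m^\mp$ on $X_h$. Because the coefficients $w_{2j}$ are real,
$$
J\Lambda=-\Lambda J,\qquad F(Jz)=-JF(z).
$$
We call $z$ {\em reversible} if $z(-Y)=Jz(Y)$ and {\em anti-reversible} if $z(-Y)=-Jz(Y)$. If $z$ is reversible, then so is $\psi$, while $z'$, $\Lambda z$ and $F(z)$ are anti-reversible.

\section{Approximate homoclinic orbit}

We begin with the soliton and its non-degeneracy in the reversible class.

\begin{lemma}
\label{lemma-soliton}
For some $\gamma>0$, system \eqref{cme} has a nonzero reversible solution $Z_0=(a,b)$ with $|Z_0(Y)|\leq Ce^{-\gamma|Y|}$. Let $A(Y)=P_0\,dF(Z_0(Y))P_0$. For every bounded, continuous, anti-reversible $g:\mathbb{R}\to X_0$, the equation $v'=Av+g$ has a reversible solution, real-linear in $g$, such that
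\begin{equation}
\label{bound-slow}
\sup_Ye^{\lambda|Y|}|v(Y)|\leq C\sup_Ye^{\lambda|Y|}|g(Y)|,\qquad\lambda\in\{0,\gamma\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\sqrt{r/(n-c)}\,e^{i\varphi}$ and $b=\sqrt{r/(n+c)}\,e^{i(\varphi-\theta)}$. Then \eqref{cme} reduces to a quadrature for $\varphi$ and the equations
$$
r'=-p_1r\sin\theta,\qquad\theta'=p_2-p_1\cos\theta-\sigma p_3r,
$$
where
$$
p_1=\frac{2w_{2n}}{\sqrt{n^2-c^2}},\qquad p_2=\frac{2n\Omega}{n^2-c^2},\qquad p_3=\frac{6n^2-2c^2}{(n^2-c^2)^2}.
$$
Both equations hold if $\theta'=p_1\cos\theta-p_2$ and $r=-2\sigma\theta'/p_3$. By \eqref{hypotheses}, $|p_2|<|p_1|$. Choose $\varphi(0)=0$ and $\theta(0)\in\{0,\pi\}$ with $\sigma p_1\cos\theta(0)<0$. Integration gives
\begin{equation}
\label{explicit}
r(Y)=\frac{2(p_1^2-p_2^2)}{p_3\left(|p_1|\cosh(4\gamma Y)-\sigma p_2\right)}>0,\qquad4\gamma=\sqrt{p_1^2-p_2^2}.
\end{equation}
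The solution $Z_0$ is reversible because $Z_0(0)\in\mathbb{R}^2$.

Regard $X_0$ as $\mathbb{R}^4$. As $Y\to\infty$, the matrix $A(Y)$ tends to $P_0BP_0$, which has two eigenvalues with real part $2\gamma$ and two with real part $-2\gamma$. By the roughness of exponential dichotomies \cite[Lectures 2 and 4]{Cop}, the initial values of the solutions of $v'=Av$ bounded on $\mathbb{R}_+$ form a plane. Moreover, for any projection $\Pi$ onto this plane, the fundamental matrix $\Phi$ with $\Phi(0)=I$ satisfies
$$
\|\Phi(Y)\Pi\Phi(s)^{-1}\|+\|\Phi(s)(I-\Pi)\Phi(Y)^{-1}\|\leq Ce^{-3\gamma(Y-s)/2},\qquad0\leq s\leq Y.
$$
The translation and gauge symmetries give two bounded solutions, $Z_0'$ and $iZ_0$. Their initial values lie in $i\mathbb{R}^2$ and are independent because $\theta'(0)\neq0$. The plane is therefore $i\mathbb{R}^2$, and we can take $\ker\Pi=\mathbb{R}^2$. The function
$$
v(Y)=\int_0^Y\Phi(Y)\Pi\Phi(s)^{-1}g(s)\,ds-\int_Y^\infty\Phi(Y)(I-\Pi)\Phi(s)^{-1}g(s)\,ds
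$$
solves $v'=Av+g$ on $\mathbb{R}_+$ and obeys \eqref{bound-slow} there. Since $v(0)\in\mathbb{R}^2$, the rule $v(-Y)=Jv(Y)$ extends it to a solution on $\mathbb{R}$.
\end{proof}

\begin{lemma}
\label{lemma-approximation}
There are an $\epsilon$-independent $\delta>0$ and a smooth reversible function $Z:\mathbb{R}\to X$, whose residual $\rho=Z'-\epsilon^{-1}\Lambda Z-F(Z)$ is continuous in $X$, such that
$$
|Z(Y)-Z_0(Y)|\leq C\epsilon e^{-\gamma|Y|},\qquad|\rho(Y)|\leq e^{-3\delta/\epsilon},\qquad Y\in\mathbb{R}.
$$
\end{lemma}

\begin{proof}
For $\tau>0$, let
$$
\|z\|_k=\sum_{i=0}^k\frac{\tau^i}{i!}\sup_Ye^{\gamma|Y|}|z^{(i)}(Y)|.
$$
By the Leibniz rule, the linear and trilinear maps that make up $F$ are bounded in these norms, uniformly in $k$ and $\tau$. The definition also gives
\begin{equation}
\label{derivatives}
\|z\|_{k+1}\leq\|z\|_0+\tau\|z'\|_k,\qquad\|z'\|_{k-1}\leq\frac k\tau\|z\|_k.
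\end{equation}
Apply the first inequality to $Z_0$ and to the solution $v$ of Lemma \ref{lemma-soliton}:
$$
\|Z_0\|_{k+1}\leq\|Z_0\|_0+C\tau\left(\|Z_0\|_k+\|Z_0\|_k^3\right),
$$
$$
\|v\|_{k+1}\leq C\|g\|_0+C\tau\left(1+\|Z_0\|_k^2\right)\|v\|_k+\tau\|g\|_k.
$$
Fix $\tau$ small. Induction on $k$ then gives $\|Z_0\|_k\leq2\|Z_0\|_0$ and $\|v\|_k\leq C\|g\|_k$, uniformly in $k$.

Let $P_1=I-P_0$ and $M=\lfloor5\delta/\epsilon\rfloor$. The constants below do not depend on $\delta$ or $j$. Given a reversible $Z_j$ with residual $\rho_j$, set $Z_{j+1}=Z_j+h$, where $h=h_0+h_1$ and
$$
h_1=\epsilon\Lambda^{-1}P_1\rho_j,\qquad h_0'=Ah_0+P_0\,dF(Z_0)h_1-P_0\rho_j.
$$
Here $h_1$ is well defined by \eqref{gap}, $h_0$ is given by Lemma \ref{lemma-soliton}, and both are reversible. The new residual is
\begin{equation}
\label{new-residual}
\rho_{j+1}=h_1'+P_0\,dF(Z_0)h-\left[F(Z_j+h)-F(Z_j)\right].
\end{equation}
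Put
$$
e_j=\|P_0\rho_j\|_{M-j}+\epsilon\|P_1\rho_j\|_{M-j},\qquad0\leq j\leq M.
$$
Then $\|h\|_{M-j}\leq Ce_j$. Since $\rho_0=-P_1F(Z_0)$, we have $e_0\leq C_0\epsilon$.

Suppose that $j<M$ and $e_i\leq2^{-i}C_0\epsilon$ for all $i\leq j$. Summing the corrections shows that $Z_j$ and $Z_{j+1}$ lie within $C\epsilon$ of $Z_0$ in the norm $\|\cdot\|_{M-j}$. By \eqref{new-residual} and the second inequality in \eqref{derivatives},
$$
\|P_0\rho_{j+1}\|_{M-j-1}\leq C\epsilon e_j,\qquad\|P_1\rho_{j+1}\|_{M-j-1}\leq C(M+1)e_j.
$$
Thus $e_{j+1}\leq C(\epsilon+\delta)e_j\leq e_j/2$, once $\delta$ is fixed small enough. The function $Z=Z_M$ has $|\rho|\leq e_M/\epsilon\leq C_02^{-M}\leq e^{-3\delta/\epsilon}$, because $5\log2>3$.
\end{proof}

\section{Solvability of the linearized system}

We now solve the linearization of \eqref{system} at $Z$,
\begin{equation}
\label{linearized}
v'=\epsilon^{-1}\Lambda v+dF(Z)v+g,\qquad|Y|\leq R.
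\end{equation}
Let $\|\cdot\|_\infty$ be the supremum norm on $[-R,R]$. The following weak estimate is all that we need.

\begin{definition}
\label{definition-solvable}
System \eqref{linearized} is {\em solvable up to $R$} if, for every real sequence $\alpha\in X_c$ and every continuous anti-reversible $g$, it has a reversible solution $v=G(\alpha,g)$ such that $G$ is real-linear, $v(0)$ determines $\alpha$, and
$$
\|v\|_\infty\leq e^{\delta/\epsilon}\left(|\alpha|+\|g\|_\infty\right).
$$
\end{definition}

\begin{lemma}
\label{lemma-short}
System \eqref{linearized} is solvable up to $R=L/\epsilon$ for some $\epsilon$-independent $L>0$.
\end{lemma}

\begin{proof}
The diagonal system $v'=\epsilon^{-1}\Lambda v+g$ has the reversible solution $v=G_0(\alpha,g)$ with components
$$
v_\mu(Y)=e^{\kappa_\mu Y/\epsilon}\alpha_\mu+\int_{Y_\mu}^Ye^{\kappa_\mu(Y-s)/\epsilon}g_\mu(s)\,ds,
$$
where $Y_\mu=0$, $R$ or $-R$ according to whether ${\rm Re}\,\kappa_\mu$ is zero, positive or negative. It satisfies $P_cv(0)=\alpha$ and
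\begin{equation}
\label{bound-free}
|(P_0+P_c)v(Y)|\leq|\alpha|+\int_0^{|Y|}|g(s)|\,ds,\qquad|P_hv(Y)|\leq\int_{-R}^Re^{-\beta|Y-s|/\epsilon}|g(s)|\,ds.
\end{equation}
Fix an $\epsilon$-independent $\eta>4\sup_Y\|dF(Z(Y))\|$. In the norm $\sup_Ye^{-\eta|Y|}|v(Y)|$, the operator $G_0(0,\cdot)$ is bounded by $\eta^{-1}+C\epsilon$. Hence $v\mapsto G_0(\alpha,dF(Z)v+g)$ contracts by a factor $1/2$. Its fixed point obeys $\|v\|_\infty\leq Ce^{\eta R}(|\alpha|+\|g\|_\infty)$, and we take $L=\delta/(2\eta)$.
\end{proof}

For $N=1$, the reader can pass directly to Section 5. On longer intervals, we must rule out growth caused by the constant operator $B$ on $X_c$. Fix $\zeta>0$ and consider the condition
\begin{equation}
\label{nonresonance}
|c-p/q|\geq K^2\epsilon\quad\mbox{for all integers } p,q\mbox{ with }1\leq q\leq\epsilon^{-\zeta}.
\end{equation}
In the next two lemmas, $K$ is a sufficiently large constant, $\epsilon$ is small in terms of $K$, and $C$ does not depend on $K$.

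\begin{lemma}
\label{lemma-similarity}
There are operators $S$ and $D$ on $X$ such that $JS=SJ$, $JD=-DJ$, $D$ commutes with $P_0,P_c,P_h$, and
\begin{equation}
\label{similarity}
(\Lambda+\epsilon B)(I+S)=(I+S)(\Lambda+\epsilon D).
\end{equation}
They satisfy $\|D\|\leq C$ and $\|S\|+\|P_0(D-B)P_0\|\leq C/K$. If \eqref{nonresonance} holds, then
\begin{equation}
\label{group}
\|e^{Y(\epsilon^{-1}\Lambda+D)}\|_{X_c\to X_c}\leq C,\qquad|Y|\leq\epsilon^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=2+2N/\zeta$. The matrix norm
$$
\|H\|_*=\sup_\nu\sum_\mu(1+|m_\mu-m_\nu|)^\ell|H_{\mu\nu}|
$$
is submultiplicative and dominates the operator norm on $X$. Since $W$ is smooth, $\|B\|_*<\infty$. Call a pair $(\mu,\nu)$ {\em resonant} if $|\kappa_\mu-\kappa_\nu|<K\epsilon$. Given $H$, let $D$ consist of its resonant entries. Let $S$ vanish at the resonant pairs, and put $S_{\mu\nu}=\epsilon H_{\mu\nu}/(\kappa_\nu-\kappa_\mu)$ elsewhere. Then
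$$
\|D\|_*\leq\|H\|_*,\qquad\|S\|_*\leq\|H\|_*/K,\qquad\Lambda S-S\Lambda=\epsilon(D-H).
$$
Hence \eqref{similarity} is the fixed point equation $H=B+BS-SD$. For large $K$, the right side is a contraction of the set $\{H:\|H\|_*\leq2\|B\|_*,\ JH=-HJ\}$, and the fixed point satisfies $\|H-B\|_*\leq C/K$. By \eqref{gap}, no resonant pair connects two of the spaces $X_0,X_c,X_h$. This proves everything except \eqref{group}.

Consider a resonant pair of distinct modes in $X_c$, with Fourier indices $m$, $m-2j$ and roots $ik$, $i(k-\Delta)$. Here $|\Delta|<K\epsilon$, and $j\neq0$ because $\inf|d_m|>0$. With $\xi=k+m/2$, the two characteristic equations read
$$
\xi^2=\frac{n^2}{4}+ck,\qquad(\xi-j-\Delta)^2=\frac{n^2}{4}+c(k-\Delta).
$$
Their difference is $(j+\Delta)(2\xi-j-\Delta)=c\Delta$, so $2\xi=j+{\rm O}(\Delta)$ and $2k=j-m+{\rm O}(\Delta)$. The first equation now gives
$$
j^2-n^2=2c(j-m)+{\rm O}(j\Delta).
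$$
The integer $q=2|j-m|$ is nonzero because $|k|\geq\beta$. The last relation shows that $j^2/C\leq q\leq Cj^2$, and that $|c-p/q|\leq C|\Delta|<K^2\epsilon$ for one of the integers $p=\pm(j^2-n^2)$. By \eqref{nonresonance}, $q>\epsilon^{-\zeta}$, and so $|j|\geq\epsilon^{-\zeta/2}/C$.

The off-diagonal part of $D$ on $X_c$ therefore has operator norm at most $C\epsilon^{\zeta(\ell-2)/2}=C\epsilon^N$. The diagonal part is imaginary because $JD=-DJ$. Thus the group in \eqref{group} is bounded by $e^{C\epsilon^N|Y|}$.
\end{proof}

\begin{lemma}
\label{lemma-long}
If \eqref{nonresonance} holds, then system \eqref{linearized} is solvable up to $R=\epsilon^{-N}$.
\end{lemma}

\begin{proof}
Let $Q(Y)=dF(Z_0(Y))-B$ and $T=\Lambda^{-1}P_cQP_0$. The operators $Q$, $T$ and $T'$ are ${\rm O}(e^{-\gamma|Y|})$. Since $T^2=0$ and $T\Lambda=0$,
$$
(I-\epsilon T)^{-1}\Lambda(I-\epsilon T)=\Lambda-\epsilon P_cQP_0.
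$$
Replace $v$ by $(I+S)(I-\epsilon T)v$. This substitution preserves reversibility. It is bounded, with a bounded inverse, both on $X$ and on the space with weight $1+|m|$, in which solutions are $C^1$. By Lemmas \ref{lemma-approximation} and \ref{lemma-similarity}, it turns \eqref{linearized} into
\begin{equation}
\label{triangular}
v'=(\epsilon^{-1}\Lambda+D+\tilde Q)v+\tilde g,\qquad\tilde Q=Q-P_cQP_0+{\rm O}(K^{-1}e^{-\gamma|Y|}),
\end{equation}
where $\|\tilde g\|_\infty\leq C\|g\|_\infty$. As $A=P_0(B+Q)P_0$, we have
\begin{equation}
\label{small-blocks}
\|P_c\tilde QP_0\|\leq CK^{-1}e^{-\gamma|Y|},\qquad\|P_0(D+\tilde Q-A)P_0\|\leq CK^{-1}.
\end{equation}

Given a continuous reversible $v$, define a reversible $\hat v=\hat v_h+\hat v_c+\hat v_0$ by solving, in this order,
\begin{align*}
\hat v_h'&=\epsilon^{-1}\Lambda\hat v_h+P_h\left[(D+\tilde Q)v+\tilde g\right],\\
\hat v_c'&=(\epsilon^{-1}\Lambda+D)\hat v_c+P_c\left[\tilde Q(\hat v_c+\hat v_h+P_0v)+\tilde g\right],\qquad\hat v_c(0)=\alpha,\\
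\hat v_0'&=A\hat v_0+P_0\left[\tilde Q(\hat v_c+\hat v_h)+(D+\tilde Q-A)P_0v+\tilde g\right].
\end{align*}
For the first equation we use $G_0$ and \eqref{bound-free}. For the second we use \eqref{group} and Gronwall's inequality, noting that $\int\|\tilde Q\|\,dY\leq C$. For the third we use Lemma \ref{lemma-soliton} with $\lambda=0$, after extending the forcing by its values at $\pm R$. In view of \eqref{small-blocks},
\begin{align*}
\|\hat v_h\|_\infty&\leq C\epsilon\left(\|v\|_\infty+\|g\|_\infty\right),\\
\|\hat v_c\|_\infty&\leq C\left(|\alpha|+\|\hat v_h\|_\infty+K^{-1}\|v\|_\infty+R\|g\|_\infty\right),\\
\|\hat v_0\|_\infty&\leq C\left(\|\hat v_c\|_\infty+\|\hat v_h\|_\infty+K^{-1}\|v\|_\infty+\|g\|_\infty\right).
\end{align*}
The affine map $v\mapsto\hat v$ thus has Lipschitz constant at most $C/K\leq1/2$. Its fixed point solves \eqref{triangular}, with $P_cv(0)=\alpha$ and $\|v\|_\infty\leq C\epsilon^{-N}(|\alpha|+\|g\|_\infty)$. It remains to undo the substitution and to note that $C\epsilon^{-N}\leq e^{\delta/\epsilon}$.
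\end{proof}

\begin{remark}
\label{remark-group}
{\rm Condition \eqref{nonresonance} enters only through \eqref{group}. By \eqref{similarity}, this is a bound for the center group of the linearization $\Lambda+\epsilon B$ at zero, for $|y|\leq\epsilon^{-N-1}$. Such a bound, for all $y$, is used in the proof of \cite[Theorem 3]{PS}. Whenever it holds, Lemma \ref{lemma-long} and Theorem \ref{theorem-main} hold with no change of the speed.}
\end{remark}

\section{Construction of traveling solutions}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
We first choose the speed so that \eqref{linearized} is solvable up to $R=L/\epsilon^N$. If $N=1$, we take $c_\epsilon=c$ and use Lemma \ref{lemma-short}. If $N\geq2$, we take $L=1$ and use Lemma \ref{lemma-long}. For Diophantine $c$, condition \eqref{nonresonance} holds with $\zeta=1/(2\Gamma)$ for all small $\epsilon$, so again $c_\epsilon=c$.

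For any other $c$, let $\zeta=1/3$. The constants above, including $K$, can be chosen uniformly for speeds near $c$. Indeed, $\beta$ and $\inf|d_m|$ stay bounded below, formula \eqref{explicit} and the quadratures for $\theta,\varphi$ give $\partial_cZ_0={\rm O}(e^{-\gamma|Y|})$, and \eqref{bound-slow} persists by a Neumann series. One of the two speeds $c$ and $c+2K^2\epsilon$ satisfies \eqref{nonresonance}. Otherwise two distinct fractions with denominators at most $\epsilon^{-1/3}$ would lie within $4K^2\epsilon$ of each other, whereas their distance is at least $\epsilon^{2/3}$. We call this speed $c_\epsilon$ and use it in place of $c$. This changes $U_0$ only by ${\rm O}(\epsilon e^{-\gamma|Y|})$.

The function $z=Z+v$ solves \eqref{system} on $[-R,R]$ provided that
$$
v=G\left(\alpha,\ F(Z+v)-F(Z)-dF(Z)v-\rho\right).
$$
Let $\alpha\in X_c$ be real with $|\alpha|\leq e^{-3\delta/\epsilon}$, and consider the ball $\|v\|_\infty\leq3e^{-2\delta/\epsilon}$ of continuous reversible functions. On this ball, the right side has norm at most
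$$
e^{\delta/\epsilon}\left(2e^{-3\delta/\epsilon}+Ce^{-4\delta/\epsilon}\right)\leq3e^{-2\delta/\epsilon}
$$
and Lipschitz constant at most $Ce^{-\delta/\epsilon}$. It has therefore a unique fixed point, which depends continuously on $\alpha$.

Let $\psi$ be the reversible solution given by $z$. It determines $z(0)$, hence $v(0)$, hence $\alpha$. The family is thus parametrized injectively by a ball in an infinite-dimensional space. Finally, put
$$
U_\epsilon(x,Y)=\sum_{m\in\mathbb{Z}'}\left(Z_m^+(Y)+Z_m^-(Y)\right)e^{imx/2},
$$
where $Z_m^\pm$ are the components of $Z$. The bound on $v$ gives \eqref{bound-main}, and Lemma \ref{lemma-approximation} gives \eqref{bound-profile}.
\end{proof}

\section{Discussion}

For $N\geq2$, Theorem \ref{theorem-main} differs from the statement in \cite{PS} in the profile and in the treatment of the speed. The first difference cannot be avoided.

\begin{lemma}
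\label{lemma-false}
If $N\geq2$, no solutions \eqref{ansatz} satisfy \eqref{bound-printed} along a sequence $\epsilon\to0$.
\end{lemma}

\begin{proof}
Such solutions would have $u=U_0+{\rm O}(\epsilon)$ and $u_{3n}={\rm O}(\epsilon^2)$ on bounded intervals of $Y$. Divide equation \eqref{second-order} for $m=3n$ by $\epsilon$ and pass to the limit in distributions. This gives
$$
0=f_{3n}(U_0)=w_{2n}a+w_{4n}b+\sigma a^2\bar b.
$$
Dividing by $a$ and taking imaginary parts, we find $\left(\sigma r-(n-c)w_{4n}\right)\sin\theta=0$ for all $Y$. This is impossible, since $r'=-p_1r\sin\theta$ does not vanish for $Y>0$, by \eqref{explicit}.
\end{proof}

The second difference comes from resonances. In \cite[Lemma 6]{PS}, semi-simple imaginary eigenvalues are taken to stay on the imaginary axis for small $\epsilon$, and the bound on the center group is deduced from this. However, a double eigenvalue can leave the axis.

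\begin{example}
\label{example-resonance}
{\rm Let $n=1$, $c=1/2$, $\Omega=0$ and $w_2w_4\neq0$, so that \eqref{hypotheses} holds. The root $3i/2$ belongs to exactly two modes, $(-1,+)$ and $(-5,-)$. The corresponding block of $B$ is
$$
\begin{pmatrix}0&-2iw_4/3\\2iw_4/5&0\end{pmatrix}.
$$
By first-order perturbation theory, $\Lambda+\epsilon B$ has the eigenvalues $3i/2\pm2\epsilon w_4/\sqrt{15}+{\rm O}(\epsilon^2)$. The center group grows exponentially in $\epsilon|y|$, and \eqref{group} fails.}
\end{example}

In this example, two of the waves that form the tails fall into a second spectral gap. For $N=1$, Lemma \ref{lemma-short} absorbs their growth. On longer intervals, one would have to select the decaying wave. We expect this to be delicate when the soliton traps a linear mode in the second gap. Whether $c_\epsilon=c$ is possible for all $N\geq2$ at every rational and Liouville speed is left open.

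\end{document}
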